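\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Foliations with positive mixed curvature]{The dimension of totally geodesic foliations with positive mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toponogov conjectured that the dimension $p$ and the codimension $n$
of a totally geodesic foliation with positive mixed sectional
curvature on a closed manifold satisfy $p<\rho(n)$, where $\rho$ is
the Radon--Hurwitz function. We disprove the conjecture and find the
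sharp bound for compact leaves: such a foliation exists if and only if
$p<n$. We also show that every principal circle bundle over a closed
orientable manifold of dimension at least three has a metric with
geodesic fibres and positive mixed curvature. Finally, the conjecture
remains false if the mixed curvature is assumed to be arbitrarily
close to a constant, or if the manifold is assumed to be homogeneous,
simply connected and non-negatively curved.
\end{abstract}

\maketitle

\section{Introduction}
The Hopf fibrations and the Reeb foliations of Sasakian and
$3$-Sasakian manifolds are members of one large family. Their leaves
are totally geodesic, and every \emph{mixed} plane, spanned by a
vector tangent to a leaf and a vector normal to it, has positive
sectional curvature. In these examples the dimension $p$ of the leaves
is tied to the codimension $n$ by an arithmetic condition. Ferus
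\cite{ferus} proved that, if the leaves are complete and the mixed
curvature is a positive constant, then
\begin{equation}\label{topo}
p<\rho(n),
\end{equation}
where $\rho(n)-1$ is the maximal number of pointwise independent
vector fields on $S^{n-1}$. The same inequality holds when the mixed
curvature is merely positive but the foliation is Riemannian, which is
the setting of Weinstein's fat bundles \cite{weinstein}. Toponogov
conjectured that \eqref{topo} holds for \emph{every} totally geodesic
foliation with positive mixed curvature on a closed manifold (see
\cite{rovenski,rw}). Rovenski obtained \eqref{topo} under a pinching
condition combined with a bound on the co-nullity tensor, and showed
that it can fail in a neighbourhood of a single closed leaf
\cite{rovenski}. The partial Ricci flow was later proposed as a way to
attack the problem \cite{rs,rw}. To our knowledge the conjecture has
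remained open, even for $p=1$ and for mixed curvature close to a
constant. For compact leaves one has the much weaker inequality $p<n$,
which comes from an argument of Frankel \cite{frankel}.

In this paper we prove that the conjecture is false and that Frankel's
inequality is the only restriction on the dimension of compact leaves.
For every $p\geq1$ and every closed manifold $P$, possibly a point,
the fibration
\[
T^1S^{p+1}\times P\longrightarrow S^{p+1}\times P
\]
has totally geodesic fibres and positive mixed curvature for a
suitable metric. Thus the conjectured bound, which is at most
logarithmic in $n$, has to be replaced by a linear one.

Our construction has a parallel in the work of Cappelletti Montano, De Nicola and
Dileo \cite{cdd} on $3$-quasi-Sasakian manifolds. They rescale the
transverse metric and compare the speed at which the Reeb flows rotate
the structure tensors with the speed of the Levi Civita connection.
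For the $3$-quasi-Sasakian metric the two rotations are in balance.
The directions which are not rotated then split off as a Riemannian
factor, on which the mixed curvature vanishes. Here we
destroy a similar balance by lengthening the
leaves, and then tilt the flat directions towards a rotating one. The
excess of speed appears, to second order, as positive curvature on the
planes which were flat. Second order deformations of product metrics
have a long history in connection with the Hopf conjecture (cf.\
\cite{bds}). To treat all the flat directions at once we combine the
deformation with a lemma on convex functions, valid on any closed
Riemannian manifold.

The plan is the following. In \S2 we collect the curvature formulas
for totally geodesic foliations and recall the known results that we
need. In \S3 we give a criterion for a bundle-like metric to be
deformable into one with positive mixed curvature. \S4 contains the
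main result, Theorem \ref{main}, from which it follows that
\eqref{topo} fails in every codimension other than $1,2,4,8$. In \S5
we first determine which principal circle bundles over closed
orientable manifolds admit geodesic fibres with positive mixed
curvature. Next, we exhibit left invariant metrics on $S^3\times S^1$
for which $p=1$, $n=3$ and the mixed curvature is arbitrarily close to
$1$, so that no pinching assumption can rescue the conjecture. We end
with a homogeneous counterexample of non-negative sectional curvature,
having $p=15$ and $n=16$.

\section{Preliminaries}
All manifolds are smooth and connected, and \emph{closed} means
compact without boundary. Let $(M,g)$ be a Riemannian manifold with a
foliation of dimension $p\geq1$ and codimension $n\geq1$. We denote by
$\cV$ its tangent distribution and put $\cH=\cV^\perp$. Vectors in
$\cV$ are called \emph{vertical} and vectors in $\cH$
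\emph{horizontal}. The foliation has \emph{positive mixed curvature}
if
\[
g(R(Y,Z)Z,Y)>0
\]
for all non-zero $Y\in\cH$ and $Z\in\cV$, where
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We will always assume
that the leaves are totally geodesic. This is equivalent to
\begin{equation}\label{tg}
({\mathcal L}_Yg)(Z,Z)=0\qquad\text{for all }Y\in\Gamma(\cH),\ Z\in\Gamma(\cV).
\end{equation}

A horizontal field is \emph{basic} if it is parallel along the leaves
for the Bott connection $\nabla^B_ZY=[Z,Y]_{\cH}$. For a fibration,
the horizontal lifts of vector fields on the base are basic. Given a
geodesic in a leaf, with velocity $Z$, a prime will denote the
derivative along it with respect to $\nabla^B$. In other words, we
differentiate the components of a tensor on $\cH$ in a basic frame. If
the tensor depends on a vertical vector, it is understood to be
evaluated on the velocity of the geodesic. For basic $X,Y$ we put
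\[
B_ZY=\nabla_ZY\in\cH,\qquad \omega_Z(Y,X)=-\tfrac12\,g([Y,X],Z).
\]
Both expressions are tensorial in $X,Y,Z$.

\begin{lemma}\label{formulas}
One has $\omega_Z'=0$. Moreover, let $N$ be a positive constant, let
$h$ be any metric on $\cH$ and put $\tilde g=Ng|_{\cV}\oplus h$. Then
the leaves are totally geodesic for $\tilde g$, they have the same
geodesics, and
\begin{align}
h(\tilde B_ZY,X)&=N\omega_Z(Y,X)+\tfrac12h'(Y,X),\label{B}\\
\tilde g(\tilde R(Y,Z)Z,Y)&=h(\tilde B_ZY,\tilde B_ZY)-\tfrac12h''(Y,Y).\label{K}
\end{align}
\end{lemma}
\begin{proof}
Condition \eqref{tg} involves only $\cH$ and $g|_{\cV}$, and is
unaffected by a constant factor. So it holds for $\tilde g$. Formula
\eqref{B} is the Koszul formula for $Z$ and two basic fields. By
\eqref{tg} the local flow of a basic field $Y$ maps leaves
isometrically to leaves. Hence $Y$ is a Jacobi field along every
geodesic of a leaf, and differentiating $h(Y,Y)$ twice we get
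\eqref{K}. Finally, \eqref{B} applied to $g$ gives
$2\omega_Z(Y,X)=g(\nabla_ZY,X)-g(Y,\nabla_ZX)$. This is the Wronskian
of two Jacobi fields, which is constant.
\end{proof}

The metric $g$ is \emph{bundle-like}, and the foliation is
\emph{Riemannian}, if $(g|_{\cH})'=0$. In this case we write $A_Z$
instead of $B_Z$. By Lemma \ref{formulas}, $A_Z$ is skew-symmetric and
\begin{equation}\label{A}
g(A_ZY,X)=\omega_Z(Y,X),\qquad A_Z'=0,\qquad g(R(Y,Z)Z,Y)=|A_ZY|^2 .
\end{equation}
So, for a bundle-like metric, positive mixed curvature means that
$A_Z$ is invertible for all $Z\neq0$. The maps $Y\mapsto A_ZY$ then
give $p$ independent vector fields on $S^{n-1}$, and \eqref{topo}
follows from the theorem of Adams \cite{adams}. Recall that
$\rho(n)=8a+2^b$ if $n$ is an odd multiple of $2^{4a+b}$ with
$0\leq b\leq3$. In particular $\rho(n)\leq n$, with equality only for
$n=1,2,4,8$.

The next result is known, and we include its short proof.

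\begin{proposition}[cf.\ \cite{frankel,rovenski}]\label{frankel}
If a totally geodesic foliation with positive mixed curvature has
compact leaves, then $p<n$.
\end{proposition}
\begin{proof}
Every foliation has a leaf $L$ with trivial holonomy \cite{emt}. Along
$L$ there is a nowhere vanishing basic field $Y$. At a minimum point
of $|Y|$ on $L$ we have $g(B_ZY,Y)=0$ and $(|Y|^2)''\geq0$ for every
vertical $Z$. By \eqref{K}, $Z\mapsto B_ZY$ is then an injective map
from $\cV$ to the orthogonal complement of $Y$ in $\cH$.
\end{proof}

We conclude by recalling a result related to our construction.
It is used only in Remark \ref{balance}.

\begin{theorem}[\cite{cdd}]\label{cdd}
Let $(M,\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ be a $3$-quasi-Sasakian
manifold with $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$, $c\neq0$, for all
even permutations $(\alpha,\beta,\gamma)$ of $\{1,2,3\}$. Let
${\mathcal E}^{4m}$ be the common kernel of the forms $\eta_\alpha$
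and $d\eta_\alpha$, and let $\psi_\alpha$ be equal to $0$ on
${\mathcal E}^{4m}$ and to $\phi_\alpha$ on its orthogonal complement.
Then
\[
{\mathcal L}_{\xi_\alpha}\phi_\beta=c\psi_\gamma,\qquad
\nabla\xi_\alpha=-\tfrac c2\psi_\alpha,
\]
and ${\mathcal E}^{4m}$ is tangent to a local Riemannian factor of $M$.
\end{theorem}

\section{Deformations of bundle-like metrics}
In this section $M$ is closed and $g$ is bundle-like, with totally
geodesic leaves. By \eqref{A} the mixed curvature is non-negative, and
it vanishes on the planes spanned by $Z$ and a vector of $\ker A_Z$.
We identify symmetric forms on $\cH$ with symmetric endomorphisms by
means of $g$. The adjoint is denoted by an asterisk, and it commutes
with the prime.

\begin{proposition}\label{deformation}
Let $u,v$ be symmetric endomorphism fields of $\cH$ on $M$, and let
$W=W_Z$ be an endomorphism of $\cH$ depending smoothly on the unit
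vertical vector $Z$. Assume that, for every such $Z$,
\begin{enumerate}
\item[(i)] $u=A_ZW-W^*A_Z$;
\item[(ii)] $G(Z,Y):=g(A_ZW''Y,W'Y)+g(v''Y,Y)>0$ for all non-zero
$Y\in\cH$.
\end{enumerate}
Then, for every sufficiently large $N$ and every $\delta>0$
sufficiently small in terms of $N$, the foliation is totally geodesic
with positive mixed curvature for the metric
\[
\tilde g=Ng|_{\cV}\oplus h,\qquad h=I+2\delta u-\frac{4\delta^2}{N}\,v .
\]
\end{proposition}
\begin{proof}
Let $Y$ and $Z$ be unit vectors for $g$, and write $A=A_Z$. By
compactness there are positive constants $\mu$, $C$ such that
$G(Z,Y)\geq\mu$ and $|W''Y|\leq C$. Fix $N>C^2/\mu$. In what follows
norms refer to $g$, and the constants in the symbol $O$ do not depend
on $\delta$, $Y$, $Z$. For small $\delta$ the form $h$ is positive
definite, and by Lemma \ref{formulas} it is enough to prove that
\[
Q=g\left(h^{-1}\left(NAY+\tfrac12h'Y\right),NAY+\tfrac12h'Y\right)-\tfrac12g(h''Y,Y)
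\]
is positive. Since $A'=0$, condition (i) gives
\[
u'=AW'-(W')^*A,\qquad g(u''Y,Y)=-2g(W''Y,AY).
\]
We introduce the vector
\[
r=NAY+\delta AW'Y,\qquad\text{so that}\qquad
AY=\frac1N\left(r-\delta AW'Y\right).
\]
In particular $|AY|=O(|r|+\delta)$, and therefore
\[
NAY+\tfrac12h'Y=r-\delta(W')^*AY-\frac{2\delta^2}{N}v'Y
=r+O\left(\delta(|r|+\delta)\right).
\]
As $h^{-1}=I+O(\delta)$, the first term of $Q$ is equal to
$|r|^2+O(\delta(|r|^2+\delta^2))$. For the second one, using the
skew-symmetry of $A$, we have
\begin{align*}
-\tfrac12g(h''Y,Y)&=2\delta\, g(W''Y,AY)+\frac{2\delta^2}{N}g(v''Y,Y)\\
&=\frac{2\delta}{N}g(W''Y,r)-\frac{2\delta^2}{N}g(W''Y,AW'Y)+\frac{2\delta^2}{N}g(v''Y,Y)\\
&=\frac{2\delta}{N}g(W''Y,r)+\frac{2\delta^2}{N}G(Z,Y).
\end{align*}
Thus
\begin{equation}\label{expansion}
Q=|r|^2+\frac{2\delta}{N}g(W''Y,r)+\frac{2\delta^2}{N}G(Z,Y)
+O\left(\delta(|r|^2+\delta^2)\right).
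\end{equation}
Since $2\delta C|r|/N\leq\frac12|r|^2+2\delta^2C^2/N^2$, we obtain
\[
Q\geq\frac12|r|^2+\frac{2\delta^2}{N}\left(\mu-\frac{C^2}{N}\right)
+O\left(\delta(|r|^2+\delta^2)\right),
\]
which is positive for small $\delta$.
\end{proof}

\begin{remark}\label{balance}
Consider $S^3\times S^1$, with a $3$-quasi-Sasakian structure as in
Theorem \ref{cdd} on the first factor, foliated by the orbits of
$Z=\xi_1$. Then $\xi_2'=c\xi_3$, $\xi_3'=-c\xi_2$ and
$A_Z\xi_2=-\frac c2\xi_3$. Let $\theta$ be the length form of $S^1$,
and take $WY=\theta(Y)\xi_2$ and $v=0$. We find
$G=\frac12c^4\theta(Y)^2$, and the minimum in $r$ of the first three
terms of \eqref{expansion} is
\[
\frac{\delta^2c^4}{N^2}\,(N-1)\,\theta(Y)^2 .
\]
So the $3$-quasi-Sasakian metric, $N=1$, is exactly the borderline
case. The auxiliary metric $\bar g$ of \cite{cdd} corresponds to
$N=2/c$, and the factor $N-1$ is the counterpart of the factor $c-2$
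in the identity $\bar\nabla_{\xi_\alpha}\phi_\beta=(c-2)\psi_\gamma$
proved there on horizontal vectors.
\end{remark}

\section{Foliations of any dimension $p<n$}
In Remark \ref{balance} there is only one flat direction. In general
there are many, and we will tilt them one at a time, in disjoint
regions of the manifold. Outside the region assigned to a direction,
the curvature will be supplied by a convex function. We begin by
constructing these functions. Adapting a term of Gordon \cite{gordon},
we call a compact subset $K$ of a closed Riemannian manifold $M$
\emph{convex supporting} if some smooth function on $M$ has positive
definite Hessian at every point of $K$.

Given $o\in M$ and a small $\varepsilon>0$, there is a smooth function
$\varrho$ on $M$ which is equal to $d(o,\cdot)^2-\varepsilon^2$ near
the closed ball of centre $o$ and radius $\varepsilon$, and has
positive definite Hessian on that ball. Such balls will be called
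\emph{small}.

\begin{lemma}\label{spheres}
If $K$ is convex supporting and $\Sigma$ is the boundary of a small
ball, then $K\cup\Sigma$ is convex supporting.
\end{lemma}
\begin{proof}
Let $w$ be a smooth function such that the open set $U=\{\Hess w>0\}$
contains $K$. Choose smooth functions $\chi,\tilde\chi\geq0$ vanishing
near $K$, with $\chi=1$ on $M\setminus U$ and $\tilde\chi=1$ on the
support of $\chi$. Put
\[
\tilde w=w+s\chi\varrho+t\tilde\chi\varrho^2,\qquad s,t>0 .
\]
Near $K$ we have $\tilde w=w$. At the points of $\Sigma$, where
$\varrho=0$,
\[
\Hess\tilde w(X,X)=(\Hess w+s\chi\Hess\varrho)(X,X)
+2s\,d\chi(X)d\varrho(X)+2t\tilde\chi\,d\varrho(X)^2 .
\]
At each point of $\Sigma$ either $\Hess w>0$ or $\chi=1$. By
compactness we can fix $s$ so large that the first term is at least
$2\lambda|X|^2$ along $\Sigma$, for some $\lambda>0$. Since
$\tilde\chi=1$ wherever $d\chi\neq0$, the second term is at least
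$-\lambda|X|^2-C\tilde\chi\,d\varrho(X)^2$ for some constant $C$.
Taking $2t\geq C$ we get the assertion.
\end{proof}

\begin{lemma}\label{convex}
Let $(M,g)$ be a closed Riemannian manifold and $k\geq1$. There exist
smooth functions $a_1,\dots,a_k$, with pairwise disjoint supports, and
smooth functions $v_1,\dots,v_k$ such that
\[
\Hess v_j+a_j^2\,g>0\quad\text{on }M,\qquad j=1,\dots,k .
\]
\end{lemma}
\begin{proof}
Cover $M$ by small open balls $D_1,\dots,D_q$, with corresponding
functions $\varrho_1,\dots,\varrho_q$, and let $\Sigma$ be the union
of their boundaries. Applying Lemma \ref{spheres} $q$ times, starting
from the empty set, we find a smooth function $w_0$ such that
$U=\{\Hess w_0>0\}$ contains $\Sigma$. For $x\notin\Sigma$ put
$w_1(x)=\varrho_i(x)$, where $i$ is the least index with $x\in D_i$.
This index is locally constant on $M\setminus\Sigma$, so $w_1$ is
smooth there and $\Hess w_1>0$.

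Let $\tau\colon M\to[0,1]$ be a smooth function which vanishes near
$\Sigma$ and is equal to $1$ outside $U$. Choose disjoint closed
intervals $I_1,\dots,I_k\subset(0,1)$, and smooth functions $\chi_j$
on $\mathbb R$ equal to $0$ on the left of $I_j$ and to $1$ on the
right of $I_j$. The functions
\[
v_j=(1-\chi_j\circ\tau)\,w_0+(\chi_j\circ\tau)\,w_1
\]
are smooth on $M$. Where $\tau<\min I_j$ we are in $U$ and $v_j=w_0$.
Where $\tau>\max I_j$ we are outside $\Sigma$ and $v_j=w_1$. Hence
$\Hess v_j>0$ outside the compact set $\tau^{-1}(I_j)$. These $k$ sets
are pairwise disjoint, so it suffices to take functions $a_j$ with
disjoint supports such that $a_j$ is large enough on $\tau^{-1}(I_j)$.
\end{proof}

We can now prove the main result. We denote by $T^1S^{p+1}$ the unit
tangent bundle of the unit sphere.

\begin{theorem}\label{main}
Let $p\geq1$ and let $P$ be any closed manifold, possibly a point.
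Then $M=T^1S^{p+1}\times P$ admits a Riemannian metric for which the
fibres of $M\to S^{p+1}\times P$ are totally geodesic round spheres
and the mixed curvature is positive.
\end{theorem}
\begin{proof}
Let $g$ be the product of the Sasaki metric of $T^1S^{p+1}$ and of any
metric on $P$. The projection is a Riemannian submersion whose fibres
are totally geodesic unit spheres. At a point $(b,x,y)$, where $x$ is
a unit vector of $T_bS^{p+1}$ and $y\in P$, we identify $\cH$ with
$T_bS^{p+1}\oplus T_yP$. We denote by $\xi$ the horizontal vector
corresponding to $x$. A vertical vector $Z$ is a vector of
$T_bS^{p+1}$ orthogonal to $x$, and we denote by $\hat Z$ the
corresponding horizontal vector. Along a unit speed geodesic of a
fibre $x$ describes a great circle, so that
\begin{equation}\label{rotation}
\xi'=\hat Z,\qquad\hat Z'=-\xi .
\end{equation}
The vertical component of the bracket of two horizontal lifts $Y,X$ is
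$-R^S(Y,X)x$, where $R^S$ is the curvature tensor of the base
(cf.\ \cite[Chapter 9]{blair}). Thus
\[
2\omega_Z(Y,X)=g(Y,\hat Z)g(X,\xi)-g(Y,\xi)g(X,\hat Z),
\]
and for a unit vector $Z$ we get
\begin{equation}\label{AZ}
A_Z\xi=-\tfrac12\hat Z,\qquad A_Z\hat Z=\tfrac12\xi .
\end{equation}

Let $\theta_1,\dots,\theta_k$ be the pull-backs of finitely many
$1$-forms which span every cotangent space of $S^{p+1}\times P$. Then
$\theta_j'=0$. Let $a_j,v_j$ be given by Lemma \ref{convex} for
$(M,g)$, and consider the $1$-form $f=\sum_ja_j\theta_j$. Since the
supports of the $a_j$ are disjoint,
\begin{equation}\label{square}
f(Y)^2=\sum_ja_j^2\,\theta_j(Y)^2 .
\end{equation}
We define $W$, $u$ and $v$ by
\begin{gather*}
WY=2f(Y)\hat Z,\qquad g(uY,Y)=2f(Y)g(\xi,Y),\\
g(vY,Y)=f(Y)^2+\sum_jv_j\,\theta_j(Y)^2 .
\end{gather*}
By \eqref{AZ}, $A_ZWY=f(Y)\xi$. Hence
$A_ZW-W^*A_Z=A_ZW+(A_ZW)^*=u$ for every unit vertical $Z$, which is
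condition (i) of Proposition \ref{deformation}.

In order to check (ii), take $Y$ basic along the geodesic and put
$F=f(Y)$. From \eqref{rotation} and \eqref{AZ} we have
\begin{align*}
W'Y&=2F'\hat Z-2F\xi,\\
W''Y&=2(F''-F)\hat Z-4F'\xi,\\
A_ZW''Y&=(F''-F)\xi+2F'\hat Z .
\end{align*}
Therefore
\[
g(A_ZW''Y,W'Y)=2F^2+4(F')^2-2FF''=2F^2+6(F')^2-(F^2)'' .
\]
The geodesics of the fibres are geodesics of $M$, so
$v_j''=\Hess v_j(Z,Z)$. Using \eqref{square} we conclude that
\begin{align*}
G(Z,Y)&=2F^2+6(F')^2+\sum_j\Hess v_j(Z,Z)\,\theta_j(Y)^2\\
&\geq\sum_j\left(a_j^2+\Hess v_j(Z,Z)\right)\theta_j(Y)^2>0
\end{align*}
for $Y\neq0$. The theorem follows from Proposition \ref{deformation}.
\end{proof}

Taking $\dim P=n-p-1$ and recalling Proposition \ref{frankel}, we
obtain the following.

\begin{corollary}\label{sharp}
For positive integers $p$ and $n$ the following statements are
equivalent:
\begin{enumerate}
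\item[(i)] some closed Riemannian manifold carries a totally geodesic
foliation of dimension $p$ and codimension $n$, with compact leaves
and positive mixed curvature;
\item[(ii)] $p<n$.
\end{enumerate}
\end{corollary}

\begin{corollary}
Toponogov's conjecture is false in every codimension $n\neq1,2,4,8$,
and for every dimension $p\geq1$ of the leaves. In codimension
$1,2,4,8$ it is true for foliations with compact leaves.
\end{corollary}
\begin{proof}
If $n\neq1,2,4,8$, then $p=n-1$ satisfies $\rho(n)\leq p<n$. If $p$ is
given, any odd $n>p$ satisfies the same inequalities. In the four
remaining codimensions $\rho(n)=n$, and Proposition \ref{frankel}
applies.
\end{proof}

\begin{remark}
For $p\geq2$ the manifold $T^1S^{p+1}$ is simply connected, and it
realizes the extreme case $p=n-1$. The first example is
$T^1S^3\cong S^2\times S^3$, foliated by $2$-spheres, whereas
\eqref{topo} would exclude any foliation of codimension $3$.
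\end{remark}

\section{Circle bundles and homogeneous examples}
For $p=1$ the conjecture asserts that the manifold has odd dimension.
We show that, for circle bundles, there is in fact no restriction as
soon as $n\geq3$.

\begin{theorem}\label{circle}
Let $\pi\colon M\to S$ be a principal circle bundle over a closed
orientable manifold of dimension $n\geq1$. Then $M$ admits a metric
with geodesic fibres and positive mixed curvature if and only if
either $n\geq3$, or $n=2$ and the bundle is non-trivial.
\end{theorem}
\begin{proof}
Assume that such a metric $g$ exists. Let $\xi$ be a unit vertical
field and $\eta=g(\xi,\cdot)$. Since $i_\xi d\eta=0$, we have
$d\eta=\pi^*\sigma$ for a $2$-form $\sigma$ on $S$. If $\sigma$
vanished at a point, $B=B_\xi$ would be symmetric along the
corresponding fibre. The Riccati equation
$\nabla_\xi B+B^2+R(\cdot,\xi)\xi=0$ would then give
$(\operatorname{tr}B)'<0$ along a closed curve, which is impossible.
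Hence $n\geq2$. If $n=2$, then $\sigma$ is an area form whose
pull-back is exact, so that $\pi$ has no section.

Conversely, we first observe that in the stated cases there is a
connection form $\eta$ whose curvature vanishes nowhere. For $n=2$ the
curvature can be taken to be a non-zero multiple of an area form. For
$n\geq3$ there is a $1$-form $\alpha$ on $S$ such that $d\alpha$ has
no zeros. Indeed, if $n=3$ we take a contact form \cite{martinet}. If
$n\geq4$ a generic $\alpha$ will do, by the jet transversality
theorem, because $n(n-1)/2>n$. It then suffices to add a large
multiple of $\pi^*\alpha$ to any connection form.

Let $\xi$ be the generator of the action, with period $2\pi$ and
$\eta(\xi)=1$, and let $g=\eta\otimes\eta+\pi^*g_S$. This metric is
bundle-like with geodesic fibres, and $A=A_\xi$ is a nowhere vanishing
skew-symmetric endomorphism field of $TS$. By compactness there are
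vector fields $X_j$ and $1$-forms $\theta_j$ on $S$, $j=1,\dots,k$,
such that $\sum_j|AX_j|^2\theta_j^2$ is positive definite and each
$X_j$ is supported in an open set over which the bundle is trivial.
Let $t_j$ be the fibre angle in such a trivialization. We put
\[
W_{\pm\xi}Y=\pm\sum_{j=1}^k\theta_j(Y)\left(\cos(jt_j)X_j-\sin(jt_j)AX_j\right),
\qquad u=AW_\xi-W_\xi^*A .
\]
Condition (i) of Proposition \ref{deformation} holds. The quadratic
form $q(Y)=g(A_ZW''Y,W'Y)$ is the same for $Z=\xi$ and $Z=-\xi$. The
terms with different frequencies $j$ do not contribute to its mean
value $\bar q$ along the fibres, and we find
\[
\bar q(Y)=\sum_{j=1}^kj^3\,|AX_j|^2\,\theta_j(Y)^2 .
\]
Let $v$ be the unique symmetric form, with mean value zero along each
fibre, such that $v''=\bar q-q$. It is smooth and $G=\bar q$ is
positive definite, so Proposition \ref{deformation} applies.
\end{proof}

For instance, the theorem applies to the projection $T^4\to T^3$.

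The metrics obtained so far have some very small mixed curvatures. The
question whether Ferus' theorem survives when the mixed curvature is
sufficiently close to a positive constant is raised in \cite{rs}. A
large tilt in the situation of Remark \ref{balance} gives a negative
answer.

\begin{theorem}\label{pinched}
For every $\varepsilon>0$ there is a left invariant metric on
$S^3\times S^1$ for which the Hopf circles of the first factor are
geodesics and all mixed curvatures lie in
$(1-\varepsilon,1+\varepsilon)$.
\end{theorem}
\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be left invariant fields on $S^3$ with
$[\xi_\alpha,\xi_\beta]=\xi_\gamma$ for even permutations, and let
$\partial$ be a non-zero invariant field on $S^1$. Given $b>0$, put
$\kappa=\sqrt{4+b^2}$ and let $g$ be the metric for which
\[
\xi_1,\qquad e_1=\partial,\qquad e_2=\kappa\xi_3,\qquad
e_3=\frac1b\left(\kappa\xi_2-2\partial\right)
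\]
are orthonormal. The field $e_1$ is central, and
\[
[\xi_1,e_2]=-2e_1-be_3,\qquad[\xi_1,e_3]=\frac1b\,e_2,\qquad
[e_2,e_3]=-\Big(b+\frac4b\Big)\xi_1 .
\]
The flow of $\xi_1$ preserves $\cH=\langle e_1,e_2,e_3\rangle$, so its
orbits are geodesics. A field $Y=\sum_iy_ie_i$ is basic along an orbit
if and only if
\[
y_1'=2y_2,\qquad y_2'=-\frac1b\,y_3,\qquad y_3'=by_2 .
\]
For such a field,
\begin{align*}
\tfrac12(|Y|^2)'&=2y_1y_2+\Big(b-\frac1b\Big)y_2y_3,\\
\tfrac12(|Y|^2)''&=(b^2+3)y_2^2-\frac2b\,y_1y_3-\Big(1-\frac1{b^2}\Big)y_3^2 .
\end{align*}
Up to skew-symmetry, the only non-zero component of $\omega_{\xi_1}$
is $\omega_{\xi_1}(e_2,e_3)=\frac b2+\frac2b$. Then \eqref{B} gives
\[
B_{\xi_1}Y=y_2\,e_1+\Big(y_1-\frac5{2b}\,y_3\Big)e_2+\Big(b+\frac3{2b}\Big)y_2\,e_3,
\]
and by \eqref{K}
\[
g(R(Y,\xi_1)\xi_1,Y)=|Y|^2-\frac3b\,y_1y_3+\frac{9y_2^2+21y_3^2}{4b^2}.
\]
It is enough to take $b$ large.
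\end{proof}

Finally, we show that non-negative sectional curvature does not
restore \eqref{topo} either. Here the transverse metric is changed by
the method of Cheeger, as in the positively curved spaces of Wallach
\cite{wallach} and Eschenburg. We need the following standard fact.

\begin{lemma}[\cite{cheeger,eschenburg}]\label{cheeger}
Let $K$ be a closed subgroup of a compact Lie group with a
bi-invariant metric $\langle\cdot,\cdot\rangle$. For $0<t<1$, let
$\Phi$ be equal to $tI$ on $\mathfrak k$ and to $I$ on
$\mathfrak k^\perp$. Then the left invariant metric
$\langle\Phi\,\cdot,\cdot\rangle$ is right $K$-invariant and has
non-negative sectional curvature. If the plane spanned by
$\Phi^{-1}Z$ and $\Phi^{-1}Y$ has zero curvature, then
$[Z,Y]=[Z_{\mathfrak k},Y_{\mathfrak k}]=0$.
\end{lemma}

\begin{theorem}\label{f4}
The simply connected manifold $F_4/\mathrm{Spin}(7)$ admits a
homogeneous metric of non-negative sectional curvature for which its
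fibration over the Cayley plane $F_4/\mathrm{Spin}(9)$ has totally
geodesic fibres and positive mixed curvature. Here $p=15$ and $n=16$,
while $\rho(16)=9$.
\end{theorem}
\begin{proof}
We use the orthogonal decomposition
$\mathfrak f_4=\mathfrak{so}(8)\oplus V_1\oplus V_2\oplus V_3$, where
the $V_i$ are the three irreducible $8$-dimensional representations
(cf.\ \cite{baez,wallach}). Each
$\mathfrak k_i=\mathfrak{so}(8)\oplus V_i$ is a symmetric subalgebra,
with group $K_i\cong\mathrm{Spin}(9)$. For distinct $i,j,l$ the
bracket $V_i\times V_j\to V_l$ is given by octonionic multiplication,
so it has no zero divisors. Let $H\cong\mathrm{Spin}(7)$ be the
stabilizer in $\mathrm{Spin}(8)$ of a unit vector $e\in V_1$, and let
$V_0$ be the orthogonal complement of $\mathfrak h$ in
$\mathfrak{so}(8)$. The elements of $V_0$ are the bivectors
$e\wedge e'$ of $V_1$. The non-zero ones act invertibly, by Clifford
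multiplication, on the half-spin representations $V_2$ and $V_3$.

Apply Lemma \ref{cheeger} with $K=K_2$. The metric descends to
$F_4/H$, and by O'Neill's formula the curvature of a plane of the
quotient is not smaller than that of its lift. For the fibration
$F_4/H\to F_4/K_1$ we have $\cV=V_0\oplus V_1$ and
$\cH=V_2\oplus V_3$ at the origin, and both spaces are
$\Phi$-invariant. The involution of $F_4$ defining $K_1$ commutes with
$\Phi$. It induces an isometry of $F_4/H$ which fixes $K_1/H$
pointwise and acts as $-I$ on $\cH$. Hence the fibres are totally
geodesic.

If a mixed plane had zero curvature, there would be non-zero vectors
$Z=Z_0+Z_1$ and $Y=Y_2+Y_3$, with $Z_i,Y_i\in V_i$, such that
$[Z,Y]=0$ and $[Z_0,Y_2]=0$. Taking the components in $V_2$ and $V_3$
we would get
\[
[Z_0,Y_2]=0,\qquad[Z_1,Y_3]=0,\qquad[Z_0,Y_3]+[Z_1,Y_2]=0 .
\]
If $Z_0\neq0$, the first equation gives $Y_2=0$ and then the third
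gives $Y_3=0$. If $Z_1\neq0$, the second gives $Y_3=0$ and then the
third gives $Y_2=0$. In both cases $Y=0$, a contradiction.
\end{proof}

\begin{remark}
Two questions are not settled here. First, the implication from (i) to
(ii) in Corollary \ref{sharp} uses the compactness of the leaves, and
we do not know whether $p\geq n$ can occur on a closed manifold when
the leaves are not compact. Second, Theorem \ref{pinched} concerns
only $(p,n)=(1,3)$. It would be interesting to know which other pairs
with $\rho(n)\leq p<n$ can be realized with mixed curvature
arbitrarily close to $1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{adams} J. F. Adams, \emph{Vector fields on spheres}, Ann. of
Math. \textbf{75} (1962), 603--632.

\bibitem{baez} J. C. Baez, \emph{The octonions}, Bull. Amer. Math.
Soc. \textbf{39} (2002), 145--205.

\bibitem{blair} D. E. Blair, \emph{Riemannian geometry of contact and
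symplectic manifolds}, 2nd ed., Birkh\"auser, 2010.

\bibitem{bds} J.-P. Bourguignon, A. Deschamps, P. Sentenac,
\emph{Conjecture de H. Hopf sur les produits de vari\'et\'es}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{5} (1972), 277--302.

\bibitem{cdd} B. Cappelletti Montano, A. De Nicola, G. Dileo,
\emph{The geometry of $3$-quasi-Sasakian manifolds}, Internat. J.
Math. \textbf{20} (2009), 1081--1105.

\bibitem{cheeger} J. Cheeger, \emph{Some examples of manifolds of
nonnegative curvature}, J. Differential Geom. \textbf{8} (1973),
623--628.

\bibitem{emt} D. B. A. Epstein, K. C. Millett, D. Tischler,
\emph{Leaves without holonomy}, J. London Math. Soc. \textbf{16}
(1977), 548--552.

\bibitem{eschenburg} J.-H. Eschenburg, \emph{New examples of manifolds
with strictly positive curvature}, Invent. Math. \textbf{66} (1982),
469--480.

\bibitem{ferus} D. Ferus, \emph{Totally geodesic foliations}, Math.
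Ann. \textbf{188} (1970), 313--316.

\bibitem{frankel} T. Frankel, \emph{Manifolds with positive
curvature}, Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem{gordon} W. B. Gordon, \emph{Convex functions and harmonic
maps}, Proc. Amer. Math. Soc. \textbf{33} (1972), 433--437.

\bibitem{martinet} J. Martinet, \emph{Formes de contact sur les
vari\'et\'es de dimension $3$}, Lecture Notes in Math. \textbf{209},
Springer, 1971, 142--163.

\bibitem{rovenski} V. Rovenski, \emph{Foliations on Riemannian
manifolds and submanifolds}, Birkh\"auser, 1998.

\bibitem{rs} V. Rovenski, V. Sharafutdinov, \emph{The partial Ricci
flow on one-dimensional foliations}, preprint, 2013.

\bibitem{rw} V. Rovenski, P. Walczak, \emph{Extrinsic geometry of
foliations}, Progress in Mathematics \textbf{339}, Birkh\"auser, 2021.

\bibitem{wallach} N. R. Wallach, \emph{Compact homogeneous Riemannian
manifolds with strictly positive curvature}, Ann. of Math. \textbf{96}
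(1972), 277--295.

\bibitem{weinstein} A. Weinstein, \emph{Fat bundles and symplectic
manifolds}, Adv. Math. \textbf{37} (1980), 239--250.
\end{thebibliography}

\end{document}
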